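\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{bigthm}{Theorem}
\newtheorem{bigadd}[bigthm]{Addendum}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem*{out}{Outline}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator{\tfib}{tfib}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}

\begin{document}
\title[Multiple disjunction for link maps]{Multiple disjunction for link maps and the Klein--Williams conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We settle the conjecture of Klein and Williams on the connectivity of the higher linking number map. It is true, for any number of components and any ambient manifold, when every component has codimension at least two. It is false in codimension one, by an amount which grows with the number of components. The positive result comes from a multiple disjunction theorem for link maps which has the Goodwillie--Klein estimate and allows cells of codimension two.
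\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Brunnian link maps}
Let $N$ be a connected smooth manifold without boundary, of dimension $n\ge3$. Let $P_1,\dots,P_j$, $j\ge2$, be closed connected smooth manifolds of dimensions $p_1\le\dots\le p_j$. A \emph{link map} $P_1\amalg\dots\amalg P_j\to N$ is a map under which different components have disjoint images. By forgetting components one obtains a $j$-cube of spaces of link maps. We base it at a link map which is constant on each component. Its total homotopy fiber
\[
\cB(P_1,\dots,P_j)
\]
is the space of \emph{Brunnian link maps} of Klein and Williams \cite[\S8]{KW}.

When every $P_i$ is a point, the cube consists of configuration spaces, and we denote its total homotopy fiber by $\Phi$. Restriction to one point of each component gives the \emph{higher linking number map}
\[
\ell\colon \cB(P_1,\dots,P_j)\to F(P_1\times\dots\times P_j,\Phi),
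\]
where $F$ stands for the space of maps. Put
\[
\Sigma=\sum_i(n-p_i-2)\qquad\text{and}\qquad \Sigma'=\sum_i(n-2p_i-2).
\]
For $N=\R^n$, Klein and Williams follow $\ell$ by a $(1+\Sigma)$-connected stabilization map, and obtain
\[
\lambda\colon \cB(P_1,\dots,P_j)\to\prod_{(j-2)!}F\bigl(P_1\times\dots\times P_j,\ \Omega^\infty\Sigma^\infty S^{(j-1)(n-2)+1}\bigr).
\]
These are space level versions of the invariants of Milnor and Koschorke; see \cite{Ko2}, \cite{Mu}.

The conjecture of \cite[\S1.5, \S8.2]{KW} is that $\ell$ and $\lambda$ are $(1+\Sigma')$-connected. It places no restriction on the $p_i$. The case $j=2$ is a theorem of Goodwillie and Munson \cite{GM}. For general $j$, Klein and Williams proved the predicted surjectivity of $\lambda$ on homotopy groups when all but one of the $P_i$ embed in $\R^n$ with codimension at least two.

\begin{bigthm}\label{A}
Assume $p_i\le n-2$ for all $i$. Then $\ell$ is $(1+\Sigma')$-connected. If $N=\R^n$, the same is true of $\lambda$.
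\end{bigthm}

Whenever $\Sigma'>0$ we have $2p_1+3\le n$, and then a better estimate holds.

\begin{bigadd}\label{B}
Assume in addition that $2p_1+3\le n$. Then these maps are $(1+\Sigma-p_{j-1})$-connected.
\end{bigadd}

This range was suggested, under different hypotheses, in \cite[\S8.4]{KW}.

\subsection{Multiple disjunction}
A \emph{colored complex} is a finite cell complex $K$ with a color assigned to each component. Let $\cL(K)$ be the space of maps $K\to N$ under which points of different colors have different images.

Let $K_\emptyset$ be a colored complex and let $k\ge1$. For $0\le i\le k$, let $K_i$ be a colored complex obtained from $K_\emptyset$ by attaching cells of dimension at most $a_i$. For $S\subset\{0,\dots,k\}$, let $K_S$ be the union along $K_\emptyset$ of the $K_i$ with $i\in S$.

\begin{bigthm}[Multiple disjunction]\label{C}
Assume that $\dim K_\emptyset$ and all the $a_i$ are at most $n-2$, and that $2a_0+3\le n$. Then the $(k+1)$-cube $S\mapsto\cL(K_S)$ is
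\[
\Bigl(3-n+\sum_{i=0}^k(n-a_i-2)\Bigr)\text{-cartesian}.
\]
\end{bigthm}

\begin{rem}
This is the number which Goodwillie and Klein \cite{GK} obtained for smooth embeddings in codimension at least three. An elementary approach to multiple disjunction for embeddings has recently been outlined by Mu\~noz-Ech\'aniz \cite{ME}. For link maps, the question of how cartesian such cubes are was raised in \cite{MV}. The additional difficulty is that there is no isotopy extension theorem: the complement of a link map changes its homotopy type during a link homotopy.

The hypothesis on $a_0$ comes from our method, and we do not claim that it is necessary.
\end{rem}

\subsection{Codimension one}
The hypothesis of Theorem \ref{A}, on the other hand, cannot be dropped.

\begin{bigthm}\label{D}
Let $N=\R^n$ with $n\ge4$, and let $n-1\le q\le 2n-5$. Let $R_1,\dots,R_k$ be closed connected manifolds, where $k\ge3n$ and $k+n$ is odd. Then
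\[
\pi_m\cB(S^1,S^q,R_1,\dots,R_k),\qquad m=n-2+k(2n-4-q),
\]
contains an element of infinite order.
\end{bigthm}

\begin{ex}
Take $q=n-1$ and let the $R_i$ be points. Then $\Sigma'=k(n-2)-4$, and the targets of $\ell$ and $\lambda$ are $(k(n-2)-2)$-connected. So neither map is injective on $\pi_m$, although
\[
m=\Sigma'-(k-n-2).
\]
Thus the conjecture fails in every dimension $n\ge4$, and subtracting a constant from the estimate does not repair it. We do not treat codimension one for $n=3$.
\end{ex}

\begin{ex}
Components of dimension zero can be avoided. For $n\ge6$, take $q=n+1$ and let the $R_i$ be circles. Then $m=n-2+k(n-5)$ is at most $\Sigma'=k(n-4)-8$, and $\pi_m$ of the targets is again zero.
\end{ex}

\subsection{Sources of the methods}
Deducing a cartesian estimate from cocartesian estimates for a cube of homotopy fibers is Goodwillie's strategy in \cite[\S2]{G2}. The induction which cuts a cell in two is modeled on the handle inductions of \cite{GW} and \cite{GK}.

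Our iterated shadows come from the sunny collapsing of Zeeman and Hudson. This was used for multiple disjunction by Goodwillie \cite{G1} and for link concordance by Melikhov \cite{Me}. (Link concordance in codimension two is treated by other means in \cite{BPT}.) In sunny collapsing the iteration stops because, in codimension three, successive shadows drop in dimension. Here it stops because they drop in height, by a definite amount. We then only need that the dimension does not rise, and this holds in codimension two.

The invariant behind Theorem \ref{D} counts double points of the circle, weighted by higher linking numbers of the double point loops. It descends from the invariants of Dax \cite{Dax}, Kirk \cite{Ki} and Koschorke \cite{Ko1}. It is evaluated on a parametrized version of the usual family realizing the Dax invariant; compare \cite{Kos}.

\begin{out}
Section \ref{lang} collects the facts about cubes that we use. In \S\ref{cubes} we state the main technical result, Theorem \ref{tech}, and deduce Theorem \ref{C}. Theorem \ref{A} and Addendum \ref{B} are proved in \S\ref{proofA}. Section \ref{prooftech} contains the proof of Theorem \ref{tech}, and \S\ref{proofD} that of Theorem \ref{D}.
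\end{out}

\section{Language}\label{lang}

\subsection{Cubes}
A map is \emph{$r$-connected} if all of its homotopy fibers are $(r-1)$-connected. A \emph{$J$-cube} $X$ is a contravariant functor from the subsets of a finite set $J$ to spaces, so its initial vertex is $X_J$. It is \emph{$r$-cartesian}, respectively \emph{$r$-cocartesian}, if
\[
X_J\to\holim_{S\ne J}X_S,\qquad\text{respectively}\qquad \hocolim_{S\neq\emptyset}X_S\to X_\emptyset,
\]
is $r$-connected. For a based cube, $\tfib X$ is the homotopy fiber of the first map. A map of $k$-cubes is regarded as a $(k+1)$-cube. We use the following results \cite[1.6, 1.8, 1.18, 2.5]{G2}.

\begin{enumerate}
\item[(C1)] If $Y$ and $X\to Y$ are $r$-cartesian, then so is $X$. If $X$ is $r$-cartesian and $Y$ is $(r+1)$-cartesian, then $X\to Y$ is $r$-cartesian.
\item[(C2)] If $X\to Y$ and $Y\to Z$ are $r$-cartesian, then so is $X\to Z$. If $X\to Z$ is $r$-cartesian and $Y\to Z$ is $(r+1)$-cartesian, then $X\to Y$ is $r$-cartesian.
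\item[(C3)] A map $X\to Y$ is $r$-cartesian if and only if, for each point of the initial vertex of $Y$, the cube of homotopy fibers is $r$-cartesian.
\item[(C4)] Suppose that for each nonempty $T\subset J$ the face $\{X_S\}_{J\setminus T\subset S\subset J}$ is $(\sum_{i\in T}r_i)$-cocartesian, where $r_i\ge1$. Then $X$ is $(1+\sum_{i\in J}(r_i-1))$-cartesian.
\end{enumerate}

The last is a case of the higher Blakers--Massey theorem. It has the following standard consequence; see \cite[\S7.2]{KW}.

\begin{enumerate}
\item[(C5)] Let $M$ be a connected $n$-manifold without boundary, and let $T$ range over the subsets of a set of $k$ points of $M$. The total homotopy fiber of $T\mapsto M\setminus T$ is $k(n-2)$-connected. That of the cube of spaces of embeddings $T\to M$ is $(k-1)(n-2)$-connected.
\end{enumerate}

\subsection{Colored complexes}
Cells may be attached in any order of dimension. The space $\cL(K)$ is open in $F(K,N)$. It is a continuous contravariant functor of $K$ with respect to all color preserving maps, injective or not. In particular, it takes color preserving homotopy equivalences to homotopy equivalences.

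In the same way $\cB(X_1,\dots,X_j)$ is defined for arbitrary finite complexes $X_i$, where $X_i$ has color $i$. It is a continuous contravariant functor of each variable, and it is contractible if some $X_i$ is empty.

\section{Cubes of link maps}\label{cubes}

In this section $K_\bullet$ is as in the introduction, with $\dim K_\emptyset\le n-2$ and $a_i\le n-2$ for all $i$. Set $J=\{1,\dots,k\}$.

\subsection{The cube of fibers}\label{model}
By (C2), when proving a cartesian estimate which improves as the $a_i$ decrease, we may assume that $K_i$ is obtained from $K_\emptyset$ by attaching one cell, of dimension $a_i$. By homotopy invariance we may then assume the following. The largest complex $K$ is simplicial. It contains pairwise disjoint maximal closed simplices $A_0,\dots,A_k$ with $\dim A_i=a_i$. The complex $K_S$ is obtained by deleting the interiors of the $A_i$ with $i\notin S$. (A $0$-simplex is its own interior.)

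Let $U_S\subset F(K,N)$ be the open set of maps whose restriction to $K_S$ lies in $\cL(K_S)$. It is the pullback to $\cL(K_S)$ of the fibration $F(K,N)\to F(K_S,N)$. The cube $F(K_\bullet,N)$ is $\infty$-cartesian. Hence $U_\bullet$ and $\cL(K_\bullet)$ have equivalent homotopy limits over the proper subsets. Their initial vertices are equal, so one is $r$-cartesian if and only if the other is.

Fix a point of $U_J$ and a contractible open neighborhood $O\subset U_J$ of it. For $S\subset J$ put
\[
C_S=\{\,c\colon[0,1]\to U_S \mid c(0)\in O,\ c(1)\in U_{S\cup0}\,\}.
\]
The $J$-cube $C_\bullet$ is a model for the cube of homotopy fibers of the maps $U_{S\cup0}\to U_S$ at the chosen point.

\begin{thm}\label{tech}
The cube $C_\bullet$ is $\sum_{i=1}^k(n-a_0-a_i-1)$-cocartesian.
\end{thm}

The proof is given in \S\ref{prooftech}.

\begin{cor}\label{weak}
If $a_0+a_i\le n-2$ for $1\le i\le k$, then $\cL(K_\bullet)$ is
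\[
\Bigl(1+\sum_{i=1}^k(n-a_0-a_i-2)\Bigr)\text{-cartesian}.
\]
\end{cor}

\begin{proof}
A face of $C_\bullet$ through its initial vertex is a cube of the same kind, with fewer distinguished simplices. So Theorem \ref{tech} verifies the hypothesis of (C4) with $r_i=n-a_0-a_i-1$. Now use (C3).
\end{proof}

\subsection{Cutting a cell}
Let $e$ be a cell of dimension $a\ge1$ attached to a complex $X$. An equatorial $(a-1)$-cell $e'$ cuts it into two $a$-cells $e_-$ and $e_+$. Each $X\cup e'\cup e_\pm$ deformation retracts onto $X$. Let $G$ be a contravariant functor with values in cubes which takes the two inclusions $X\subset X\cup e'\cup e_\pm$ to objectwise weak equivalences.

\begin{lem}\label{cut}
Suppose that $G(X\cup e')\to G(X)$ is $(r+1)$-cartesian and that
\[
\begin{CD}
G(X\cup e)@>>>G(X\cup e'\cup e_+)\\
@VVV @VVV\\
G(X\cup e'\cup e_-)@>>>G(X\cup e')
\end{CD}
\]
is $r$-cartesian. Then $G(X\cup e)\to G(X)$ is $r$-cartesian.
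\end{lem}

\begin{proof}
The bottom row is $r$-cartesian by (C2), because its composite with the map to $G(X)$ is an equivalence. By (C1) the top row is $r$-cartesian. It is equivalent to the map in question.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
We use induction on $a=a_0$. For $a=0$ the statement is Corollary \ref{weak}. Let $a\ge1$, and let $r$ be the number in the theorem. Say that a cube has \emph{type $m$} if it comes from attaching $m$ cells of dimension $a$ and cells of dimensions $a_1,\dots,a_k$, one in each direction, to some colored complex of dimension at most $n-2$. We show that cubes of every type $m\ge1$ are $r$-cartesian.

Since $n-2a-2\ge1$, Corollary \ref{weak} shows that each face spanned by the first $m$ directions is $m$-cartesian, for $m\ge 2$. By (C1), applied $k$ times, the whole cube is $(m-k)$-cartesian. This proves the claim for large $m$.

Suppose the claim holds for type $m+1$, and cut the first cell of a cube of type $m$. The cube in which $e'$ replaces that cell is $(r+1)$-cartesian, by the induction on $a$. The square of Lemma \ref{cut} is a cube of type $m+1$. So the claim holds for type $m$. The case $m=1$ is the theorem.
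\end{proof}

\section{Proof of Theorem \ref{A} and Addendum \ref{B}}\label{proofA}

\subsection{Linearization}
Let $G$ be a continuous contravariant functor from finite complexes of dimension at most $p$ to spaces, with $G(\emptyset)$ contractible. Restriction to points gives a map
\[
\theta(X)\colon G(X)\to F(X,G(\ast)).
\]

\begin{lem}\label{lin}
Suppose that, for all $a,a'\le p$, the functor $G$ gives a $(\rho-a-a')$-cartesian square whenever cells of dimension at most $a$ are attached in one direction and cells of dimension at most $a'$ in the other. Then $\theta(X)$ is $(\rho-2p)$-connected.
\end{lem}

\begin{proof}
Regard $\theta(X)$ as a $1$-cube. We claim that $\theta(X\cup e)\to\theta(X)$ is $(\rho-p-a)$-cartesian for an $a$-cell $e$. For $a=0$ this says that $G(X\amalg\ast)\to G(X)\times G(\ast)$ is $(\rho-p)$-connected, which is a case of the hypothesis. For $a>0$, apply Lemma \ref{cut} to $\theta$. Its first condition holds by induction. Its square is $(\rho-2a)$-cartesian by (C1), because $F(-,G(\ast))$ gives an $\infty$-cartesian square. This proves the claim. The lemma follows from (C1), by induction on the number of cells.
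\end{proof}

\subsection{One component at a time}
Put
\[
G_i(X)=\cB(\ast,\dots,\ast,X,P_{i+1},\dots,P_j).
\]
Then $\ell=\ell_j\circ\dots\circ\ell_1$, where $\ell_i$ is obtained by applying $F(P_1\times\dots\times P_{i-1},-)$ to the map $\theta(P_i)$ for $G_i$.

The map $\ell_j$ is a weak equivalence. Indeed, let $T$ be a set of points of distinct colors other than $j$. Then $\cL(T\amalg X)\to\cL(T)$ is a fiber bundle with fiber $F(X,N\setminus T)$. So $G_j(X)$ is naturally equivalent to $F(X,\tfib(T\mapsto N\setminus T))$.

\begin{proof}[Proof of Addendum \ref{B}]
Let $i<j$, and consider a square of complexes of color $i$ as in Lemma \ref{lin}, with $p=p_i$. Adjoin one direction for each of the other $j-1$ components. Theorem \ref{C} applies to the resulting $(j+1)$-cube of link maps: for $i=1$ we have $2a+3\le n$, and for $i>1$ one of the directions attaches a point. So the cube is $(\rho-a-a')$-cartesian, where
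\[
\rho=3-n+(i+1)(n-2)+\sum_{l>i}(n-p_l-2).
\]
Forgetting color $i$ maps this cube to an $\infty$-cartesian one. By (C1) this map is $(\rho-a-a')$-cartesian. Take homotopy fibers in the $j$ directions which forget a color. By (C3), $G_i$ satisfies the hypothesis of Lemma \ref{lin}. Therefore the connectivity of $\ell_i$ is at least
\begin{equation}\label{step}
\rho-2p_i-(p_1+\dots+p_{i-1})=1+\Sigma-p_i .
\end{equation}
This proves the statement for $\ell$. It follows for $\lambda$ because the stabilization map is $(1+\Sigma)$-connected.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Again it is enough to treat $\ell$. Since $\Sigma'=\Sigma-\sum p_i$, Addendum \ref{B} settles the case $2p_1+3\le n$. In the remaining case no term of $\Sigma'$ is positive. If $\Sigma'\le-2$ there is nothing to prove.

If $\Sigma'=-1$, then $2\sum p_i=j(n-2)+1$, so $j$ is odd. By (C5) the connectivity of the target of $\ell$ is at least
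\[
(j-1)(n-2)-\sum p_i=\tfrac12\bigl((j-2)(n-2)-1\bigr)\ge0 .
\]
Hence $\ell$ is $0$-connected.

If $\Sigma'=0$, then $2p_i=n-2$ for all $i$. The estimate \eqref{step} is still valid for $i>1$, and it is at least $1$. For $i=1$, use Corollary \ref{weak} in place of Theorem \ref{C}. It gives the hypothesis of Lemma \ref{lin} with $\rho=n-1$, so $\ell_1$ is $1$-connected.
\end{proof}

\section{Proof of Theorem \ref{tech}}\label{prooftech}

We keep the notation of \S\ref{model}, and set $r=\sum_{i=1}^k(n-a_0-a_i-1)$. A point of $C_\emptyset$ is a link homotopy which makes room for $A_0$. We will stop each point of $K$ as early as possible, so that only a thin subset moves. In a family with at most $r$ parameters, this subset always leaves one of $A_1,\dots,A_k$ undisturbed.

\subsection{A criterion}
Each $C_S$ is open in $F(K\times[0,1],N)$. Let $B=[0,1]^m$, and let $E_1,\dots,E_k$ be closed subsets of $B$. Call $c\colon B\to C_\emptyset$ \emph{adapted} to these sets if
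\[
c(b)\in C_{\{i\,\mid\, b\in E_i\}}\qquad\text{for all }b\in B .
\]
By compactness, this condition survives a small perturbation of $c$ and a small enlargement of the $E_i$.

\begin{lem}\label{crit}
Suppose that, for $m\le r$, every map adapted to closed sets $E_i$ can be deformed, through such maps, to one which is adapted to closed sets $E_i'\supset E_i$ covering $B$. Then $C_\bullet$ is $r$-cocartesian.
\end{lem}

\begin{proof}
The homotopy colimit $H$ is glued from the spaces $C_S\times\Delta^S$, $S\ne\emptyset$, where $\Delta^S$ is the simplex with vertex set $S$. An adapted map, together with a partition of unity whose $i$-th member is supported in $E_i$, defines a map to $H$. This is continuous because it locally factors through a single $C_S\times\Delta^S$.

Let $c\colon B\to C_\emptyset$ be given with a lift to $H$ over $\partial B$, and let $\tau_i$ be the barycentric coordinates of the lift. Then $c$ is adapted to the sets $E_i=\{b\in\partial B\mid\tau_i(b)\ge\frac1{2k}\}$. A face preserving homotopy of $\Delta^J$ replaces $\tau_i$ by the normalization of $\max(\tau_i-\frac1{2k},0)$, which is supported in $E_i$. The deformation of $c$ now lifts over $\partial B$. At its end, a partition of unity subordinate to small neighborhoods of the $E_i'$ gives a lift over all of $B$. Over $\partial B$ the two lifts are joined by a linear homotopy.
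\end{proof}

So let $c$ be adapted to $E_1,\dots,E_k$, with $m\le r$. Enlarge each $E_i$ so that it is the intersection of $B$ with a union of closed cubes of a fine rectangular grid. Choose the $k$ grids so that no two share a hyperplane. Let
\[
f\colon K\times[0,1]\times B\to N
\]
be the adjoint of $c$. After a small perturbation, $f$ extends to a smooth map on an open neighborhood $V$ of its domain in a euclidean space. We also take $f$ to be generic, in the sense specified in the proof of Lemma \ref{count}.

\subsection{Shadows}
Call $(x,t,b)$ \emph{active} if one of the following holds:
\begin{itemize}
\item $x\in K_\emptyset$;
\item $x\in A_i$ and $b\in E_i$, for some $i\in J$;
\item $x\in A_0$ and $t=1$.
\end{itemize}
Apart from the condition $f(-,0,b)\in O$, being adapted means precisely that active points of different colors with the same $(t,b)$ have different images. The active points form a compact set. So there is a $\delta>0$ such that, for active points $(x,s,b)$ and $(y,t,b)$ of different colors,
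\begin{equation}\label{gap}
f(x,s,b)=f(y,t,b)\quad\Longrightarrow\quad |s-t|\ge\delta .
\end{equation}
In this situation, if $t\le s-\delta$, we say that $(x,s,b)$ \emph{overshadows} $(y,t,b)$.

For a compact set $X\subset K\times[0,1]\times B$, let $\sh X$ consist of all $(y,t',b)$ such that a point of $X$ overshadows $(y,t,b)$ for some $t\ge t'$. Put
\[
W_0=A_0\times[0,1]\times B,\qquad W_{l+1}=\sh W_l,\qquad W=\bigcup_lW_l .
\]
Each $W_l$ is compact and lies in $\{t\le1-l\delta\}$. So the union is finite and $W$ is compact.

For $i\in J$, let $Z_i(X)$ be the set of $b$ in the closure of $B\setminus E_i$ such that
\begin{enumerate}
\item[(a)] $X$ contains a point $(y,t,b)$ with $y\in A_i$, or
\item[(b)] $f(y,0,b)=f(x,s,b)$ for some $y\in A_i$ and some active $(x,s,b)\in X$ of another color.
\end{enumerate}
Both $\sh$ and $Z_i$ are defined by closed relations between compact spaces. They are therefore upper semicontinuous: if $X'$ lies in a small enough neighborhood of $X$, then $\sh X'$ and $Z_i(X')$ lie in prescribed neighborhoods of $\sh X$ and $Z_i(X)$.

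\begin{lem}\label{count}
For generic $f$, the sets $Z_1(W),\dots,Z_k(W)$ have no common point.
\end{lem}

\begin{proof}
Suppose that $b$ is a common point. Call $y\in K$ \emph{shaded} if some $(y,t,b)$ lies in some $W_l$, and call the least such $l$ its \emph{generation}. For each shaded $y\notin A_0$, choose a \emph{parent} $x$ of earlier generation and times $s,t$ such that $(x,s,b)$ overshadows $(y,t,b)$. In particular,
\begin{equation}\label{edge}
f(x,s,b)=f(y,t,b).
\end{equation}
For each $i\in J$ choose a shaded point $y_i\in A_i$, if there is one. Otherwise (b) provides a point $y_i\in A_i$, a shaded parent, and an equation \eqref{edge} with $t=0$. The $y_i$ and their ancestors form a finite forest of distinct points of $K$. It has $\rho$ roots, with $1\le\rho\le k$. Each root lies in $A_0$ and has a child.

We count parameters minus equations. The point $b$ contributes $m$. A vertex other than a root contributes its position and two times, less the $n$ equations \eqref{edge}. This is at most $(n-2)+2-n=0$.

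For the vertex $y_i$ the same count gives $a_i+2-n$, and there is one further condition. If $y_i$ is not shaded, then $t=0$. If it is shaded, then $(y_i,t,b)$ is active, so $y_i\in\partial A_i$ or $b\in E_i$. In the last case $b$ lies on a hyperplane of the $i$-th grid. Hyperplanes of different grids which pass through $b$ are independent. So $y_i$ contributes at most $a_i+1-n$.

A root contributes at most $a_0-1$. For either it lies in $\partial A_0$, or else the time $s$ already counted for each of its children must equal $1$. The total is at most
\[
m+\rho(a_0-1)+\sum_{i=1}^k(a_i+1-n)\ \le\ m-r-1\ <\ 0 .
\]

It remains to see that a negative count excludes the configuration. Fix the abstract forest, the open simplex containing each vertex, and the conditions on the times and on $b$ used above. Fix also which of the points $(x,s,b)$, $(y,t,b)$ coincide. There are countably many such choices. For each, the distinct points which occur range over a submanifold of a configuration space of $V$, of dimension at most the number of parameters. Order the vertices so that parents come first. Then the equation for $y$ involves the value of $f$ at $(y,t,b)$, a point which occurs in no earlier equation. So the equations are independent conditions on the values of $f$. By the multijet transversality theorem for $0$-jets \cite[II.4.13]{GG}, a residual set of smooth maps $V\to N$ admits none of these configurations. These are the maps we call generic.
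\end{proof}

\subsection{The stopping time}

\begin{lem}\label{stop}
There are a compact set $X$, lying in any prescribed neighborhood of $W$, and a continuous function $\sigma\colon K\times B\to[0,1]$ such that
\begin{enumerate}
\item $\sigma=1$ on $A_0\times B$;
\item $(x,t,b)\in X$ whenever $0<t\le\sigma(x,b)$;
\item if $(x,s,b)$ overshadows $(y,t,b)$ and $s\le\sigma(x,b)$, then $t<\sigma(y,b)$.
\end{enumerate}
\end{lem}

\begin{proof}
Write points as $(w,t)$ with $w\in K\times B$, and let $0<\epsilon\le\delta/2$. For a compact set $Y$ which is closed under decreasing $t$, put
\[
\sigma_Y(w)=\max_{(w',t)\in Y}\ (t+\epsilon)\max\bigl(0,\,1-\dist(w,w')/\epsilon\bigr),
\]
with $\sigma_\emptyset=0$. Let $Y^\epsilon$ be the closure of the set of $(w,t)$ with $0<t\le\min(1,\sigma_Y(w))$. It lies within $2\epsilon$ of $Y$. Define $Y_0=W_0$ and $Y_{l+1}=\sh(Y_l^\epsilon)$. The maximal height drops by at least $\delta/2$ at each step, so $Y_l$ is empty for $l>2/\delta$. Set
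\[
X=\bigcup_lY_l^\epsilon,\qquad \sigma=\min\bigl(1,\max_l\sigma_{Y_l}\bigr).
\]
Properties (1) and (2) are clear. In (3) we have $s>0$, so $(x,s,b)$ lies in some $Y_l^\epsilon$. Then $(y,t,b)\in Y_{l+1}$, whence $\sigma(y,b)\ge t+\epsilon$. The number of steps is bounded independently of $\epsilon$. By upper semicontinuity, $X$ lies in the prescribed neighborhood when $\epsilon$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tech}]
By Lemma \ref{count} we can choose $X$ and $\sigma$ so that the closed sets $Z_i(X)$ have no common point. For $u$ decreasing from $1$ to $0$, put
\[
f_u(x,t,b)=f(x,h(x),b),\qquad h(x)=\min\bigl(t,\max(\sigma(x,b),u)\bigr).
\]
Then $f_1=f$, and the restriction to $t=0$ does not change.

We check that $f_u$ is adapted to the $E_i$. If $(x,t,b)$ is active, then so is $(x,h(x),b)$, by (1). Suppose that active points $(x,t,b)$ and $(y,t,b)$ of different colors have the same image under $f_u$, with $h(x)\ge h(y)$. By \eqref{gap}, $(x,h(x),b)$ overshadows $(y,h(y),b)$. The strict inequality $h(x)>h(y)$ forces $h(x)\le\sigma(x,b)$ and $h(y)\ge\sigma(y,b)$. This contradicts (3).

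Choose closed sets $E_i''\subset B\setminus Z_i(X)$ which cover $B$, and put $E_i'=E_i\cup E_i''$. We claim that $f_0$ is adapted to the $E_i'$. If $b\in E_i'\setminus E_i$, then both (a) and (b) fail for $X$. By (2), $\sigma(-,b)$ vanishes on $A_i$, so each $y\in A_i$ stays at $f(y,0,b)$.

The only new conditions to be checked involve such a point $y$ and a point $(x,t,b)$ of another color which is active for the $E_i'$. If $h(x)=0$, then $x\in K_J$, and the images differ because $f(-,0,b)\in U_J$. If $h(x)>0$, then $x$ is in none of the simplices just shown to be stationary. So $(x,h(x),b)$ is active for the original $E_i$, and it lies in $X$. The images then differ because (b) fails. This proves the claim, and Lemma \ref{crit} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{D}}\label{proofD}

A point is a retract of $R_i$, so we may assume that every $R_i$ is a point. Put $d=2n-4-q$. Then
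\[
1\le d\le n-3,\qquad m=n-2+kd\le k(n-2)-q .
\]

\subsection{Immersed and embedded circles}
Let $z_i=(i,0,\dots,0,1)$ for $i\in J=\{1,\dots,k\}$. These points lie in the convex set
\[
\Omega=\{\,x\in\R^n\mid \tfrac12\le x_1\le k+\tfrac12,\ x_n\ge-1\,\}.
\]
For $T\subset J$, let $M_T=\R^n\setminus\{z_i\}_{i\in T}$, and let $L_T$ be the space of link maps $(f,g)\colon S^1\amalg S^q\to M_T$. Let $I_T$ and $E_T$ be the spaces of those in which $f$ is a smooth immersion, respectively a smooth embedding, with the $C^\infty$ topology on $f$. We base these cubes at $(f_0,g_*)$. Here $f_0$ is an embedded circle outside $\Omega$, and $g_*$ is constant at a point of $\Omega$ with $x_n=\frac12$. In $L_J$ this point is joined by a path to a link map constant on both components.

\begin{lem}\label{reduce}
The group $\pi_m\cB(S^1,S^q,\ast,\dots,\ast)$ surjects onto $\pi_m\tfib I_\bullet$. The space $\tfib E_\bullet$ is $m$-connected.
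\end{lem}

\begin{proof}
Restriction to the point components is a fiber bundle over a configuration space. Passing to its fibers, we get a homotopy fiber sequence
\[
\cB(S^1,S^q,\ast,\dots,\ast)\to\tfib L_\bullet\to F(S^1\amalg S^q,\tfib M_\bullet).
\]
The last term is $(k(n-2)-q)$-connected by (C5). The link condition is $C^0$-open. Hence the parametric $C^0$-dense $h$-principle for immersions \cite{EM} gives natural weak equivalences $I_T\to L_T\times F(S^1,S^{n-1})$. So $\tfib I_\bullet\simeq\tfib L_\bullet$, and the first statement follows.

The space $E_T$ fibers over the space of embeddings $S^1\to M_T$, with fiber $F(S^q,M_T\setminus f_0(S^1))$. By (C5), the cube of these fibers has $(k(n-2)-q)$-connected total homotopy fiber. To treat the base, consider the space of embeddings $S^1\amalg T\to\R^n$. It fibers over a space independent of $T$, with fiber a configuration space of $\R^n\setminus f_0(S^1)$. It also fibers over a configuration space of $\R^n$, with fiber the space of embeddings $S^1\to M_T$. By (C5), the cube of the latter spaces has $((k-1)(n-2)-1)$-connected total homotopy fiber. Both numbers are at least $m$.
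\end{proof}

Choose disjoint thin neighborhoods of the rays which go up from the $z_i$ in the $x_n$ direction. Let $h_i\colon\R^n\to\R^n\setminus z_i$ be a smooth embedding which is isotopic to the identity of $\R^n$ through embeddings fixed outside the $i$-th neighborhood. Then $h_i$ acts on the based cubes $I_\bullet$ and $E_\bullet$. On abelian homotopy groups, put
\[
\Theta=(1-h_k)\cdots(1-h_1).
\]

\begin{lem}\label{split}
For $X=I$ or $E$ and $l\ge2$, the image of $\Theta$ on $\pi_lX_J$ is contained in the image of $\pi_l\tfib X_\bullet$.
\end{lem}

\begin{proof}
Let $F_i$ be the total homotopy fiber of the face through $X_J$ in the directions $1,\dots,i$. Then $F_i$ is the homotopy fiber of the map $F_{i-1}\to F_{i-1}'$ which fills in $z_i$. The isotopy shows that this map is unchanged, up to based homotopy, by composition with $h_i$. So $(1-h_i)y$ lifts to $\pi_lF_i$ for every $y\in\pi_lF_{i-1}$. Now use induction on $i$.
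\end{proof}

\subsection{The invariant}
Let $Y_i$ be the space of pairs $(z,g)$, where $z\in\R^n\setminus z_i$ and $g\colon S^q\to\R^n\setminus\{z,z_i\}$ is null homotopic. It fibers over $\R^n\setminus z_i$, with fiber equivalent to the null component of $F(S^q,S^{n-1}\vee S^{n-1})$. The group $\pi_l(S^{n-1}\vee S^{n-1})$ is zero for $l<n-1$ and finite for $n\le l\le 2n-4$. So $\pi_lY_i$ is finite for $l\le d$. By the rational Hurewicz theorem for the universal cover, $H^{d+1}(Y_i;\Q)$ is the group of $\pi_1$-invariant homomorphisms $\pi_{d+1}Y_i\to\Q$.

Deleting the segment $[z,z_i]$ from the line through $z$ and $z_i$ leaves two rays. For a generic family parametrized by $S^{d+1}$, their preimages under $g$ are disjoint closed oriented $(n-2)$-manifolds in the $(2n-3)$-manifold $S^{d+1}\times S^q$. They are null homologous. This is automatic if $q>n-1$; if $q=n-1$, it holds because $g$ has degree zero about both points. As with the Hopf invariant, their linking number is additive and depends only on the free homotopy class of the family. It therefore defines a class
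\[
\nu_i\in H^{d+1}(Y_i;\Q).
\]
Let $\mu_i\in H^d(F(S^1,Y_i);\Q)$ be obtained by pulling $\nu_i$ back along the evaluation map and taking the slant product with $[S^1]$.

The class $\nu_i$ vanishes on the subspace of pairs lying in $h_i(\R^n)$. Indeed, this subspace also has finite homotopy groups through degree $d$, so it suffices to consider spherical families. Such a family can be shrunk into a small ball which misses $z_i$, and then the ray issuing from $z_i$ has empty preimage.

Let $I^\circ$ be the base component of $I_J$, and let $E^\circ=E_J\cap I^\circ$. Let $A$ be the closed annulus whose interior is the space of ordered pairs of distinct points of $S^1$. The double point set
\[
D=\{(f,g,x,y)\mid x\ne y,\ f(x)=f(y)\}
\]
is closed in $I^\circ\times A$, since $f$ is an immersion. It misses $E^\circ\times A$ and $I^\circ\times\partial A$. On a neighborhood $D'$ of $D$, the segment from $f(y)$ to $f(x)$ misses $g(S^q)$ and all the $z_i$. Following $f$ counterclockwise from $x$ to $y$ and returning along the segment gives a loop $\gamma$. Paired with $g$, this is a loop in each $Y_i$. Let $\omega\in H^n(D',D'\setminus D;\Q)$ be the pullback of the generator of $H^n(\R^n,\R^n\setminus0)$ along $f(y)-f(x)$. By excision,
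\[
\gamma^*\mu_1\cdots\gamma^*\mu_k\cdot\omega\ \in\ H^{m+2}\bigl(I^\circ\times A,\ (I^\circ\times A)\setminus D;\Q\bigr).
\]
Its slant product with $[A,\partial A]$ is a class in $H^m(I^\circ,E^\circ;\Q)$. Evaluating this class gives a homomorphism
\[
\chi\colon\pi_m(I_J,E_J)\to\Q .
\]
For a family lying in $h_i(\R^n)$, the class $\gamma^*\mu_i$ vanishes near the double points. Hence $\chi\circ h_i=0$ for all $i$, and so
\begin{equation}\label{theta}
\chi\circ\Theta=\chi .
\end{equation}

\subsection{Realization}

\begin{lem}\label{real}
If $k+n$ is odd, then $\chi\neq0$.
\end{lem}

\begin{proof}
Let $\Pi=(S^d)^k$, with $S^d\subset\R^{d+1}\subset\R^{n-2}$. Choose smooth functions $b_i\ge0$ which are positive exactly on $(i-\frac13,i+\frac13)$. For $u\in\Pi$ define an embedded arc
\[
\beta_u(t)=\Bigl(t,\ \sum_ib_i(t)u_i,\ 0\Bigr)\in\R\times\R^{n-2}\times\R,\qquad 0\le t\le k+1 .
\]
As $u_i$ varies, the $i$-th bump sweeps out a $(d+1)$-sphere $c_i$ in the hyperplane $x_n=0$. Let $\alpha_i$ be a small meridian $(n-d-2)$-sphere at a smooth point of $c_i$, and let $\iota_i$ be a small $(n-1)$-sphere about $z_i$. Join these to the point $g_*$ by paths in $\Omega\cap\{0<x_n<1\}$. Let $g_0\colon S^q\to\Omega$ be the sum of the Whitehead products $[\alpha_i,\iota_i]$. It misses the $z_i$ and all the arcs $\beta_u$. It is null homotopic in $\Omega\cap M_J$, because the $\alpha_i$ are.

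Consider the sphere $\{(z,g_0)\mid z\in c_l\}$ in $Y_i$. We claim that
\begin{equation}\label{dual}
\langle\nu_i,c_l\rangle=\pm\delta_{il}.
\end{equation}
Only the puncture $z_i$ is present in $Y_i$, so all summands of $g_0$ except $[\alpha_i,\iota_i]$ can be contracted. If $l\ne i$, then $\alpha_i$ can be contracted too, and the value is zero. Let $l=i$. The ray from $z_i$ points upward and meets $\iota_i$ once. The ray from $z$ points downward, and meets $\alpha_i$ transversely for exactly one $z\in c_i$. So one of the two preimages lies in a single slice $\{z\}\times S^q$. In that slice we see the preimages of two points under the Whitehead product map $S^q\to S^{n-d-2}\vee S^{n-1}$, and these are spheres which link once. This proves \eqref{dual}.

Choose $f_0$ to meet the arcs $\beta_u$ only in their two common endpoints. Let it be parallel to the $x_n$-axis near $\beta_u(0)$, and to the $x_2$-axis near $\beta_u(k+1)$. Thicken $\beta_u$ in the $x_n$ direction to a narrow band. Replace the segment of $f_0$ at the near end of the band by the rest of the boundary of the band, and round the corners. The result is an immersed circle with one double point, where the far end of the band crosses $f_0$. Displace the far end by a small vector $v$ perpendicular to both strands. With $g=g_0$ throughout, this gives a map
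\[
\phi\colon(D^{n-2},S^{n-3})\times\Pi\to(I^\circ,E^\circ).
\]
For the vector $v_*$ pointing back along the band, the band can be retracted, continuously in $u$. After that $g_0$ can be contracted. So $\phi$ is homotopic, as a map of pairs, to one which sends $v_*\times\Pi$ to the basepoint. It then factors through $(D^{n-2}\wedge\Pi_+,\,S^{n-3}\wedge\Pi_+)$. The first of these spaces is contractible, and the second is equivalent to a wedge of spheres since $n\ge4$. Hence the homology class of $\phi$ is the Hurewicz image of an element $\xi\in\pi_m(I_J,E_J)$.

We compute $\chi(\xi)$ on $\phi$. The double points are transverse and form two copies of $0\times\Pi$, interchanged by $(x,y)\mapsto(y,x)$. On one copy, $\gamma$ is homotopic to $\beta_u$ followed by a fixed arc. By \eqref{dual}, $\gamma^*\mu_i$ is, up to sign, the generator coming from the $i$-th factor of $\Pi$. So this copy contributes $\pm1$.

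The classes $\mu_i$ of the two loops at a double point add up to that of the whole circle. The latter is zero, because it extends over $D^{n-2}\times\Pi$ and vanishes on $v_*\times\Pi$. Thus the interchange multiplies each $\gamma^*\mu_i$ by $-1$. It multiplies $\omega$ by $(-1)^n$, and it reverses the orientation of $A$. Therefore
\[
\chi(\xi)=\pm\bigl(1+(-1)^{k+n+1}\bigr)=\pm2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
Choose $\xi$ with $\chi(\xi)\ne0$. The boundary of $\Theta\xi$ is $\Theta\partial\xi\in\pi_{m-1}E_J$, which is zero by Lemmas \ref{reduce} and \ref{split}. So $\Theta\xi$ is the image of some $y\in\pi_mI_J$. By \eqref{theta}, $\chi$ takes the value $\chi(\xi)$ on the image of $\Theta y$. Hence $\Theta y$ has infinite order. By Lemma \ref{split} it comes from $\pi_m\tfib I_\bullet$, and Lemma \ref{reduce} completes the proof.
\end{proof}

\begin{rem}
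When the $R_i$ are points, the growth rate $d=2n-4-q$ in Theorem \ref{D} is exact. To see this, run the argument of \S\ref{prooftech} with points as the distinguished simplices. The dimension of $K$ was used only in Lemma \ref{count}. There a vertex on $S^q$ now contributes at most $q+2-n$. It has a child of another color, to which we transfer this contribution. Then each $y_i$ contributes at most $-(d+1)$, and every other vertex which is not a root contributes at most $0$, since $q\le2n-5$. By (C4) and (C3), each face in the $k$ point directions is $(1+(k-1)d)$-cartesian. Applying (C1) twice shows that $\cB(S^1,S^q,\ast,\dots,\ast)$ is $((k-1)d-2)$-connected.
\end{rem}

\end{document}
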